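\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{sectsty}
\sectionfont{\centering\large}
\subsectionfont{\centering\normalsize}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\kl}{\mathrm{kl}}

\title{\textbf{Optimal Motivated Reasoning and Information Aggregation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much can a society gain from motivated reasoning? Acharya, Park and Zaidman (2025) analyze voting and sequential learning by motivated reasoners with binary signals. We treat every signal distribution that does not reveal the state. In voting, information aggregates at the Bayesian rate, and motivation never raises ex ante welfare. In sequential learning, the best common weight on motivation reduces the expected number of mistakes to the order of its logarithm. A single schedule of weights, $w_n=\frac12(1-n^{-2})$, is optimal up to a constant factor among all assignments of weights, for every signal distribution and population size. It keeps the expected number of mistakes finite whenever any strategy profile does. This happens exactly when $\log[F(1-F)]$ is integrable, where $F$ is the distribution function of private beliefs, and in particular for Gaussian signals. We also find the order of the first best for every signal distribution.
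\end{abstract}

\section{Introduction}

We study information aggregation among the motivated reasoners of \citet{apz}, hereafter APZ. Such an agent puts weight $w$ on the belief that the state favored by his own signal is true, and weight $1-w$ on the objective posterior. For binary signals, APZ show that majority voting still aggregates information. In the sequential model of \citet{bhw}, they show that welfare rises with $w$ on $[0,1/2)$, and that the best $w$ tends to $1/2$ as the population grows. We remove the restriction to binary signals, determine the size of the gain, and compare it with what any behavior whatsoever could achieve.

Our main results concern the sequential model. Let $F$ be the distribution function of private beliefs and put
\begin{equation}\label{eq:IH}
Q_N(q)=\min\Big\{N,\frac1{F(q)(1-F(q))}\Big\},\qquad I_N=\int_0^1Q_N(q)\,dq,\qquad H_N=\int_0^1\log Q_N(q)\,dq,
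\end{equation}
with $1/0=\infty$. Among $N$ Bayesians, the expected number of mistakes is of order $I_N$. Under the best common weight it is $\kappa\log I_N+O(1)$, for an explicit constant $\kappa$ (Theorem \ref{thm:common}). If weights may differ across agents, the logarithm moves inside the integral. The best order is then $H_N$, and it is attained by the schedule
\begin{equation}\label{eq:schedule}
w_n=\frac12-\frac1{2n^2},
\end{equation}
which depends on neither $F$ nor $N$ (Theorem \ref{thm:schedule}).

We then find the order of the least number of mistakes over all strategy profiles (Theorem \ref{thm:planner}). The schedule attains this order whenever signals are symmetric or bounded, and whenever the first best is bounded in $N$. An asymmetric example shows that it does not always do so. In the binary model of APZ, the best common weight is within a bounded number of mistakes of the first best.

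Learning is \emph{efficient} if the expected total number of mistakes is finite. \citet{rv} show that for Bayesians this is governed by the integrability of $1/F$; see also \citet{hmt}. The case $w=0$ of Theorem \ref{thm:common} is a finite-population form of their criterion. The closest positive results that we know require symmetric, continuous signals with $F(q)=\Theta(q^\gamma)$. In that class, \citet{arieli} obtain efficient learning when agents misperceive the exponent of others' signals as a number in $(\gamma,\gamma+1)$. \citet{bhj} deduce that a planner who dictates strategies can do the same, and show that transfers can too. These results exclude Gaussian signals, and the distortion in \citet{arieli} must be matched to $\gamma$. We show, with no symmetry or regularity, that efficient learning is feasible if and only if
\begin{equation}\label{eq:criterion}
\int_0^1\log\frac1{F(q)(1-F(q))}\,dq<\infty,
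\end{equation}
and that the one schedule \eqref{eq:schedule} then achieves it.

For binary signals, the idea that overweighting private information helps society goes back to \citet{bw}. \citet{wan} show that $\log N$ is the optimal order of mistakes in that case. \citet{peres} find the best error rate when agent $n$ follows his signal with an exogenous probability, and like us they use concave functions of the likelihood ratio as supermartingales. \citet{sst} study the planner's problem under discounting.

\section{Motivated Reasoning}

The state $\theta\in\{A,B\}$ is uniformly distributed, and $P_\theta$ and $\E_\theta$ denote probability and expectation given $\theta$. Signals are i.i.d.\ given $\theta$. We assume only that their two conditional distributions are distinct and mutually absolutely continuous. Let $X$ be the log-likelihood ratio of a signal in favor of $A$, and let $F$ be the unconditional distribution function of the private belief $e^X/(1+e^X)$. Signals are \emph{bounded} if $X$ is bounded. They are \emph{symmetric} if $X$ under $P_A$ is distributed as $-X$ under $P_B$.

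A signal \emph{favors} $A$ if $X>0$ and $B$ if $X<0$. Signals with $X=0$ are assigned a favored state by any fixed rule. Write
\[
\alpha_0=P_A(\text{the signal favors }B),\qquad \beta_0=P_B(\text{the signal favors }B),
\]
so that $0<\alpha_0<\beta_0<1$.

APZ (Theorem 1) derive the motivated belief from a dissonance reduction problem. It is $w$ times the objective belief conditioned on the favored state, plus $1-w$ times the objective belief. We take this as our definition. If the objective odds on the favored state are $e^z$, the motivated odds are
\begin{equation}\label{eq:odds}
(e^z+w)/(1-w).
\end{equation}
They are at least one exactly when $z\ge-b$, where $b=b(w)=-\log(1-2w)$ for $w<1/2$ and $b=\infty$ otherwise.

We summarize the signal by its Neyman--Pearson frontier. For $t\in[0,1]$ let
\[
h_A(t)=\min\{\E_A\varphi:\ \E_B\varphi=t\},
\]
where $\varphi$ ranges over $[0,1]$-valued functions of one signal. Define $h_B$ by exchanging the states. The minimum is attained by cutoff rules in $X$, and $h_A'(t)$ is the $t$-quantile of $e^X$ under $P_B$ for almost every $t$. Each $h_\theta$ is continuous, convex and increasing, with $0<h_\theta(t)<t$ on $(0,1)$. Hence $g_\theta(t)=h_\theta(t)/t$ is nondecreasing and at most one.

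Unless we say otherwise, $c$ and $C$ are positive constants that depend only on the signal distribution and may change from line to line. We write $x\asymp y$ for $cy\le x\le Cy$, and $\kl(a,a')$ for the Kullback--Leibler divergence of Bernoulli$(a)$ from Bernoulli$(a')$.

\section{The Condorcet Jury Theorem}

\subsection{Model}

There are $2N+1$ voters with a common weight $w<1$. They choose between $A$ and $B$ by majority rule, and all want the outcome to match the state. An equilibrium is a symmetric profile in which each voter is pivotal with positive probability and best responds given his motivated belief. Let $W_N(\theta,w)$ be the probability of a correct outcome in state $\theta$.

\subsection{Equilibrium Analysis}

Let $\varepsilon\in(0,1/2)$ be the unique solution of $h_A(1-\varepsilon)=\varepsilon$.

\begin{proposition}\label{prop:cjt}
For every $N\ge1$ an equilibrium exists, and its vote probabilities in each state are unique. Moreover:
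\begin{enumerate}
\item[(i)] For fixed $w$ and both $\theta$, $\ 1-W_N(\theta,w)=\Theta\big([4\varepsilon(1-\varepsilon)]^N/\sqrt N\big)$.
\item[(ii)] For fixed $N$, ex ante welfare $\frac12[W_N(A,w)+W_N(B,w)]$ is nonincreasing in $w$.
\end{enumerate}
\end{proposition}

Part (i) extends the aggregation and rate results in Propositions 2 and 3 of APZ to all signals. The cutoff argument follows the Bayesian analysis of \citet{dm}. APZ find that motivation helps in one state and hurts in the other. Part (ii) says that the loss is always at least as large as the gain. That $w=0$ is best also follows from \citet{mclennan}.

\section{Sequential Social Learning}

\subsection{Model}

Agents $n=1,2,\dots$ choose in turn between restaurants $A$ and $B$. Each sees his own signal and all earlier choices, and makes a \emph{mistake} if his choice is not $\theta$. Let $R_N$ be the expected number of mistakes among the first $N\ge2$ agents. Average welfare is then $1-R_N/N$.

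Let $\ell_n$ be the log-likelihood ratio in favor of $A$ of the choices before agent $n$. As in APZ, agents understand their predecessors' behavior, and an indifferent agent follows his signal. By \eqref{eq:odds}, equilibrium behavior is unique. If $\ell_n\ge0$, an agent with weight $w$ chooses $B$ exactly when
\begin{equation}\label{eq:rule}
\text{his signal favors $B$ and }\ |X|\ge\ell_n-b(w).
\end{equation}
The rule for $\ell_n\le0$ is obtained by exchanging the states.

\subsection{Equilibrium Analysis}

Suppose first that all agents have the same weight $w$, and write $R_N(w)$ for $R_N$. Let
\[
\kappa=\frac12\left[\frac{\alpha_0}{\kl(\alpha_0,\beta_0)}+\frac{1-\beta_0}{\kl(\beta_0,\alpha_0)}\right].
\]

\begin{theorem}\label{thm:common}
For every signal distribution:
\begin{enumerate}
\item[(i)] Uniformly in $N$ and $w\in[0,1]$, $\ R_N(w)\asymp\min\{N,\ b(w)+e^{-b(w)}I_N\}$.
\item[(ii)] $\inf_wR_N(w)=\kappa\log I_N+O(1)$. A sequence of weights $w^{(N)}$ attains this infimum up to $O(1)$ if and only if $1-2w^{(N)}$ is of exact order $1/I_N$ as $N\to\infty$.
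\end{enumerate}
\end{theorem}

The term $b(w)$ is the cost of exploration, and the term $e^{-b(w)}I_N$ is the cost of wrong herds. With bounded signals $I_N\asymp N$, so the long-run share of mistakes is of order $1-2w$ for $w<1/2$. This extends the welfare gain in Proposition 6 of APZ. Their Proposition 7 shows that the best weight tends to $1/2$. Part (ii) gives the rate, and shows that for general signals this convergence holds exactly when Bayesian learning is inefficient. By part (i), no common weight makes learning efficient in that case.

\subsection{Heterogeneous Population Analysis}

Now let weights vary. An \emph{assignment of weights} allows $w_n\in[0,1]$ to depend on $n$, $N$, the signal distribution, the earlier choices, the agent's own signal, and independent private randomization.

\begin{theorem}\label{thm:schedule}
For every signal distribution and every $N$, the schedule \eqref{eq:schedule} gives $R_N\le CH_N$, and every assignment of weights gives $R_N\ge cH_N$.
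\end{theorem}

Under the schedule $b(w_n)=2\log n$. During a herd, the public log-likelihood ratio must keep pace with $2\log n$ or else agents return to their signals. Keeping pace requires that agent $n$ break a wrong herd with probability about $2/n$. This is enough to end wrong herds quickly. Because only the most strongly opposed signals dissent, it breaks a correct herd with probability only about $h_A(2/n)$. The equilibrium thus finds the right cutoffs although the schedule ignores $F$. Table \ref{tab} gives examples.

\begin{table}[h]
\centering
\begin{tabular}{l|ccc}
Symmetric signals & Bayesians & Best common weight & Schedule \eqref{eq:schedule}\\\hline
Bounded & $N$ & $\log N$ & $\log N$\\
$F(q)\asymp e^{-1/q}$ & $N/\log N$ & $\log N$ & $\log\log N$\\
Gaussian & $N^{1-o(1)}$ & $\log N$ & $1$\\
$F(q)\asymp q^\gamma$, $\gamma>1$ & $N^{1-1/\gamma}$ & $\log N$ & $1$\\
$F(q)\asymp q$ & $\log N$ & $\log\log N$ & $1$
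\end{tabular}
\caption{Order of the expected number of mistakes, computed from \eqref{eq:IH}.}\label{tab}
\end{table}

\subsection{First-Best Analysis}

A \emph{strategy profile} makes each choice an arbitrary, possibly randomized, function of the agent's signal and the earlier choices. Let $R_N^*$ be the infimum of $R_N$ over all profiles. This also bounds what can be done with transfers or by hiding parts of the history.

A planner can raise confidence in $A$ in two ways. She can have agents dissent on strong evidence for $B$, as motivated reasoners do. She can also have an agent announce very strong evidence \emph{for} $A$ by choosing $B$, which costs one mistake in state $A$. To price the two methods, define for $a\ge0$
\[
G_A(a)=\int_0^ag_A(e^{-y})\,dy,\qquad S_A(a)=-\log h_B(e^{-a}).
\]
A \emph{route} to $L$ is a finite partition of $[0,L]$ into segments. Any segment $[a,a']$ may be \emph{walked} at cost $G_A(a')-G_A(a)$. If $a'\le S_A(a)$, it may instead be \emph{jumped} at cost one. Let $\Phi_A(L)$ be the infimum of the total cost over routes to $L$. Define $G_B$, $S_B$ and $\Phi_B$ by exchanging the states.

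\begin{theorem}\label{thm:planner}
For every signal distribution, $R_N^*\asymp\Phi_A(\log N)+\Phi_B(\log N)$.
\end{theorem}

Walking all the way costs order $H_N$ (Lemma \ref{lem:int}). So the schedule has the first-best order exactly when jumps save at most a constant factor.

\begin{proposition}\label{prop:compare}\
\begin{enumerate}
\item[(i)] For every signal distribution, the following are equivalent: some strategy profile gives efficient learning; the schedule \eqref{eq:schedule} gives efficient learning; condition \eqref{eq:criterion} holds.
\item[(ii)] If signals are symmetric or bounded, then $R_N^*\asymp H_N$.
\item[(iii)] If signals are exponentially distributed with mean $2$ in state $A$ and mean $1$ in state $B$, then $R_N^*=\Theta(\log\log N)$ while $H_N\asymp\log N$.
\end{enumerate}
\end{proposition}

In the model of APZ itself, the comparison is exact up to an additive constant.

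\begin{proposition}\label{prop:binary}
Suppose that signals are binary and match the state with probability $p\in(1/2,1)$. Then $R_N^*$ and $\inf_wR_N(w)$ both equal
\[
\frac{1-p}{(2p-1)\log\frac p{1-p}}\,\log N+O(1),
\]
and the best common weights satisfy $\frac12-w=\Theta(1/N)$.
\end{proposition}

The constant is the cost of an observation divided by its information, as in the sequential trials that go back to \citet{anscombe}.

\section{Conclusion}

Motivated reasoning cannot improve ex ante welfare in a vote. In sequential learning, one fixed schedule of weights achieves efficient learning whenever anything can, and it has the first-best order for all symmetric and all bounded signals. Theorems \ref{thm:schedule} and \ref{thm:planner} determine orders of magnitude only. We have not found the leading constant of the first best outside the binary model. It would also be interesting to know how much survives when agents observe only some of their predecessors.

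\appendix
\section*{Appendix}

\section{Results from Section 3}

\subsection{Proof of Proposition \ref{prop:cjt}}

Let $\alpha,\beta\in(0,1)$ be the probabilities of a vote for $B$ in states $A$ and $B$, and write $h=h_A$. By \eqref{eq:odds}, a voter's motivated log odds on $A$ are $m_w=\pm\log[(e^{|X|}+w)/(1-w)]$, with the plus sign if his signal favors $A$. He prefers $B$ if
\[
m_w+N\log\frac{\alpha(1-\alpha)}{\beta(1-\beta)}<0,
\]
and $A$ if the reverse inequality holds. Best responses are therefore cutoff rules in $X$, so $\alpha=h(\beta)$. Put
\[
\Lambda(\beta)=\log\frac{h(\beta)(1-h(\beta))}{\beta(1-\beta)},
\]
and let $Z_w(\beta)$ be the interval of $\beta$-quantiles of $m_w$ under $P_B$. Equilibria correspond to solutions of $0\in Z_w(\beta)+N\Lambda(\beta)$.

By convexity, $h/\beta\le h'\le(1-h)/(1-\beta)$. Hence, almost everywhere,
\[
\Lambda'=\frac{h'-h/\beta}{h}+\frac{(1-h)/(1-\beta)-h'}{1-h}\ \ge\ \frac{1-h}{1-\beta}-\frac h\beta\ >0.
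\]
Thus $\Lambda$ is continuous and strictly increasing, with slope locally bounded away from zero. It vanishes at $\beta^*=1-\varepsilon$. The correspondence $Z_w$ is nondecreasing, has a closed graph, and satisfies $0\in Z_w(\beta_0)$. So there is exactly one solution $\beta_N(w)$, and it lies between $\beta^*$ and $\beta_0$. Assume $\beta^*\le\beta_0$; the other case is symmetric.

(i) We have $0\le N\Lambda(\beta_N)\le-\min Z_w(\beta^*)<\infty$. Hence $1-\beta_N$ and $h(\beta_N)$, the probabilities of a wrong vote in the two states, are both $\varepsilon+O(1/N)$. For $a$ in a compact subset of $(0,1/2)$, the terms of $\Pr[\mathrm{Binom}(2N+1,a)>N]$ decay geometrically. By Stirling's formula this probability is of order $[4a(1-a)]^N/\sqrt N$. Changing $a$ by $O(1/N)$ changes that expression by a bounded factor.

(ii) As $w$ rises so does $|m_w|$, and so $Z_w$ falls on $(0,\beta_0)$. Hence $\beta_N(w)$ is nondecreasing in $w$. The sum of the two error probabilities is locally Lipschitz in $\beta$, with derivative
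\[
(2N+1)\binom{2N}N[\beta(1-\beta)]^N\big(h'(\beta)e^{N\Lambda(\beta)}-1\big).
\]
Since $m_0=X$, we have $\log h'(\beta)\in Z_0(\beta)$ almost everywhere. So the derivative is nonnegative for $\beta>\beta_N(0)$. \qed

\section{Results from Section 4}

\subsection{Preliminaries}

The \emph{mirror image} of a quantity or argument is obtained by exchanging $A$ and $B$. For $u\in\mathbb R$, let $D_u$ be the event that a signal favors $B$ and has $|X|\ge u$. Put $\alpha(u)=P_A(D_u)$ and $\beta(u)=P_B(D_u)$. These equal $\alpha_0$ and $\beta_0$ for $u\le0$. Let $\delta=1-\alpha_0/\beta_0>0$. Since $dP_A=e^XdP_B$ for one signal,
\begin{equation}\label{eq:tail}
\alpha(u)\le\min\{1-\delta,e^{-u}\}\,\beta(u),\qquad e^X\ge\min\{1,e^{-u}\}\ \text{ outside }D_u.
\end{equation}

\begin{lemma}\label{lem:int}
Let $I_N^A=\int_0^\infty e^{-u}\min\{N,1/\beta(u)\}\,du$, with mirror image $I_N^B$. Then $I_N\asymp I_N^A+I_N^B$, and
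\[
H_N\asymp G_A(\log N)+G_B(\log N)\asymp\sum_{n\le N}\big[h_A(1/n)+h_B(1/n)\big].
\]
\end{lemma}

\begin{proof}
For $q=1/(1+e^u)<1/2$ we have $F(q)=[\alpha(u)+\beta(u)]/2\asymp\beta(u)$, $\,1-F(q)\asymp1$ and $|dq/du|\asymp e^{-u}$. Both $Q_N(q)$ and $\min\{N,1/\beta(u)\}$ are bounded away from one. Hence
\[
\int_0^{1/2}Q_N\asymp I_N^A,\qquad \int_0^{1/2}\log Q_N\asymp\int_0^\infty e^{-u}\log\min\{N,1/\beta(u)\}\,du.
\]
Next, $G_A(\log N)=\int_{1/N}^1h_A(t)t^{-2}dt=\int_1^Nh_A(1/x)\,dx$, which is within one of $\sum_{n\le N}h_A(1/n)$.

Let $K(r)=P_B(e^X\le r)$. The quantile formula for $h_A'$ gives $h_A(t)=\int_0^\infty(t-K(r))^+dr$. With $m=\max\{K(r),1/N\}$,
\[
0\le\int_{1/N}^1\frac{(t-K(r))^+}{t^2}\,dt=\log\frac1m-K(r)\Big(\frac1m-1\Big)\in\Big[\log\frac1m-1,\ \log\frac1m\Big].
\]
For $r\ge1$ we have $\log(1/m)\le(1-K(r))/\beta_0$, whose integral is at most $\E_Be^X/\beta_0=1/\beta_0$. For $r=e^{-u}<1$ we have $K(r)=\beta(u)$. By Fubini's theorem,
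\[
G_A(\log N)=\int_0^\infty e^{-u}\log\min\{N,1/\beta(u)\}\,du+O(1).
\]
All these quantities are bounded away from zero for $N\ge2$. Adding the mirror images proves the lemma.
\end{proof}

Now fix any strategy profile. Let $\mathcal F_n$ be the history of choices before agent $n$. Let $\alpha_n$ and $\beta_n$ be the probabilities, given $\mathcal F_n$, that he chooses $B$ in states $A$ and $B$. The choice $B$ adds $\log(\alpha_n/\beta_n)$ to $\ell_n$, and the choice $A$ adds $\log[(1-\alpha_n)/(1-\beta_n)]$. On $\mathcal F_n$ we have $dP_B=e^{-\ell_n}dP_A$. Hence
\begin{equation}\label{eq:loss}
2R_N=\sum_{n\le N}\E_A\big[\alpha_n+e^{-\ell_n}(1-\beta_n)\big]\le\sum_{n\le N}(x_n+x_n'),
\end{equation}
where
\[
x_n=\E_A\big[(\alpha_n+e^{-\ell_n})\one_{\{\ell_n\ge0\}}\big],\qquad x_n'=\E_B\big[(1-\beta_n+e^{\ell_n})\one_{\{\ell_n<0\}}\big].
\]
Under $P_A$, $e^{-\ell_n}$ is a martingale. By the maximal inequality, the probability that $\ell$ ever falls by $y$ or more after a given stopping time is at most $e^{-y}$.

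Under any assignment of weights the first agent follows his signal. If he chooses $A$, then $\ell_2=d:=\log[(1-\alpha_0)/(1-\beta_0)]$. So the event $\mathcal E=\{\ell_n\ge0\text{ for all }n\}$ satisfies
\begin{equation}\label{eq:E}
P_A(\mathcal E)\ge(1-\alpha_0)(1-e^{-d})=\beta_0-\alpha_0=:p_0.
\end{equation}

\begin{lemma}\label{lem:drift}
Fix any strategy profile.
\begin{enumerate}
\item[(i)] For $y\in\mathbb R$, let $V(\ell)=\log(1+e^{y-\ell})$ and $\pi=1/(1+e^{\ell_n-y})$. Then $V(\ell_n)-\E_A[V(\ell_{n+1})\mid\mathcal F_n]$ is nonnegative. It is at least $\delta^2\pi\beta_n/20$ if $\alpha_n\le\min\{1-\delta,4\pi\}\beta_n$.
\item[(ii)] Let $J$ be an interval of length at most one, and suppose $\alpha_n\le(1-\delta)\beta_n$ whenever $\ell_n\in J$. Then $\E_A\sum_n\beta_n\one_{\{\ell_n\in J\}}\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $m=(1-\pi)\alpha_n+\pi\beta_n$. The choice $B$ multiplies $1+e^{y-\ell}$ by $m/\alpha_n$, and the choice $A$ multiplies it by $(1-m)/(1-\alpha_n)$. So the expected decrease of $V$ is $\kl(\alpha_n,m)\ge(\sqrt m-\sqrt{\alpha_n})^2$. Under the stated condition, $m-\alpha_n\ge\delta\pi\beta_n$ and $m\le5\pi\beta_n$. The decrease is then at least $(m-\alpha_n)^2/(4m)\ge\delta^2\pi\beta_n/20$.

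(ii) Take $y=\inf J$, so that $\pi\ge1/4$ on $J$. At the first entry into $J$ we have $V\le\log2$, and $V\ge0$ always. Summing (i) from that time bounds the expectation by $80\log2/\delta^2$.
\end{proof}

For the lower bounds write $t_n=e^{-\ell_n^+}$, where $\ell^+=\max\{\ell,0\}$. Considering the cases $\beta_n\ge t_n$ and $\beta_n<t_n$ gives
\begin{equation}\label{eq:price}
g_A(t_n)\beta_n\le h_A(\beta_n)+t_n\le\alpha_n+t_n.
\end{equation}

\begin{lemma}\label{lem:low}
For any strategy profile, $\sum_{n\le N}\E_A[\alpha_n+t_n]\le CR_N$. If $\Phi$ is nondecreasing and $1$-Lipschitz on $[0,\infty)$ and $\lambda\in(0,1)$, then with $P_A$-probability at least $1-\lambda$,
\[
\Phi(\ell_{N+1}^+)\ge\Phi(\log N)-CR_N/\lambda.
\]
\end{lemma}

\begin{proof}
Every rule has $\beta_n-\alpha_n\le p_0<1$, so $\alpha_n+e^{-\ell_n}(1-\beta_n)\ge(1-p_0)t_n$. The first claim now follows from \eqref{eq:loss}. As a concave function of a martingale, $t_n$ is a supermartingale, so $\E_At_{N+1}\le CR_N/N$. By Markov's inequality, with probability at least $1-\lambda$ we have $\ell_{N+1}^+\ge\log N-\log(CR_N/\lambda)\ge\log N-CR_N/\lambda$.
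\end{proof}

\subsection{Proof of Theorem \ref{thm:common}}

Write $b=b(w)$. We show that for some constant $c_1>0$,
\begin{align}
R_N(w)&\le\kappa b+C+Ce^{-b}I_N&&\text{if }b<\infty,\label{eq:up}\\
R_N(w)&\ge\kappa b-C+ce^{-b}I_N&&\text{if }b\le c_1N,\label{eq:down}\\
R_N(w)&\ge cN&&\text{if }b>c_1N.\label{eq:big}
\end{align}
Part (i) follows, because $c\le R_N(w)\le N$ and $b+e^{-b}I_N\ge1$. For part (ii), put $z=b-\log I_N$. When $b\le c_1N$, the difference $R_N(w)-\kappa\log I_N$ lies between $\kappa z-C+ce^{-z}$ and $\kappa z+C+Ce^{-z}$. Both bounds tend to $+\infty$ as $|z|\to\infty$, and $z=0$ is feasible. When $b>c_1N$, the difference is at least $cN-\kappa\log N$. This gives (ii).

Agents with $|\ell_n|\le b$ follow their signals, so $\ell$ takes bounded steps in that region. This proves \eqref{eq:big} for any fixed $c_1$. Now let $b<\infty$, and let $T$ be the number of $n\le N$ with $|\ell_n|\le b$. Then
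\[
2R_N(w)=\alpha_0\E_AT+(1-\beta_0)\E_BT+U+U',
\]
where $U=\sum_{n\le N}\E_A\big[(\alpha_n+e^{-\ell_n}(1-\beta_n))\one_{\{\ell_n>b\}}\big]$ and $U'$ is its mirror image. We bound $\E_AT$ and $U$. The mirror bounds and Lemma \ref{lem:int} then give \eqref{eq:up} and \eqref{eq:down}.

\medskip\noindent\emph{Upper bounds.} Let $f(Y)=Y$ for $Y\le1$ and $f(Y)=1+\log Y$ for $Y\ge1$. This function is concave, so $f(e^{b+d-\ell_n})$ is a nonnegative $P_A$-supermartingale. When $|\ell_n|\le b$ we have $\ell_{n+1}\le b+d$, so its expected decrease is exactly $\kl(\alpha_0,\beta_0)$. Thus $\kl(\alpha_0,\beta_0)\E_AT\le1+b+d$.

For an integer $j\ge0$ let $J_j=(b+j,b+j+1]$. On $J_j$, \eqref{eq:rule} and \eqref{eq:tail} give $\alpha_n\le\min\{1-\delta,e^{-j}\}\beta_n$ and $\beta_n\ge\beta(j+1)$. By Lemma \ref{lem:drift}(ii), the expected sum of $\alpha_n$ over visits to $J_j$ is at most $Ce^{-j}$. The expected number of visits by agents $n\le N$ is at most $\min\{N,C/\beta(j+1)\}$. Therefore
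\[
U\le C+Ce^{-b}\sum_{j\ge0}e^{-j}\min\{N,1/\beta(j+1)\}\le C+Ce^{-b}I_N^A.
\]

\noindent\emph{Lower bounds.} We may assume that $N$ is large, since otherwise \eqref{eq:down} holds by increasing $C$. Let $\tau$ be the first $n$ with $|\ell_n|>b$. Until then, $\ell$ is a random walk under $P_A$ with bounded steps of mean $\kl(\alpha_0,\beta_0)$. Markov's inequality for $e^{-\ell/2}$ gives
\[
P_A(\tau>n+1)\le e^{b/2}\rho^n,\qquad\rho=\sqrt{\alpha_0\beta_0}+\sqrt{(1-\alpha_0)(1-\beta_0)}<1.
\]
So for small $c_1$ and $b\le c_1N$, we have $P_A(\tau>N/2)\le p_0/2$ and $\E_A(\tau-1-N)^+\le C$. Since $P_A(\ell_\tau<-b)\le e^{-b}$, Wald's identity gives
\[
\kl(\alpha_0,\beta_0)\E_A(\tau-1)=\E_A\ell_\tau\ge b-(2b+C)e^{-b}\ge b-C.
\]
As $T\ge\min\{\tau-1,N\}$, we obtain $\E_AT\ge b/\kl(\alpha_0,\beta_0)-C$.

Put $\bar d=\beta_0/(1-\beta_0)\ge d$. By \eqref{eq:E}, with probability at least $p_0/2$ we have $\tau\le N/2$ and $u_0:=\ell_\tau-b\in(0,\bar d]$. If all agents from $\tau$ on choose $A$, then $u_k=\ell_{\tau+k}-b$ satisfies
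\[
\delta\beta(u_k)\le u_{k+1}-u_k=\log\frac{1-\alpha(u_k)}{1-\beta(u_k)}\le\frac{\beta(u_k)}{1-\beta_0}\le\bar d.
\]
Hence $\sum_k\alpha(u_k)\le\delta^{-1}\sum_ke^{-u_k}(u_{k+1}-u_k)\le e^{\bar d}/\delta$. Since $\alpha(u_k)\le\alpha_0<1$, this herd has conditional probability $\prod_k(1-\alpha(u_k))\ge c$.

For $u>0$, the sequence $u_k$ cannot exceed $u+2\bar d$ without first entering $[u,u+\bar d]$. From there it needs at least $\beta_0/\beta(u)$ further steps. So at least $\min\{N/2,\beta_0/\beta(u)\}$ indices $k\le N/2$ have $u_k\le u+2\bar d$. It follows that
\[
\sum_{0\le k\le N/2}e^{-u_k}=\int_0^\infty e^{-v}\,\#\{k\le N/2:u_k\le v\}\,dv\ge cI_N^A.
\]
Along the herd, agent $\tau+k$ contributes at least $(1-\beta_0)e^{-b-u_k}$ to the sum defining $U$. Thus $U\ge ce^{-b}I_N^A$. \qed

\subsection{Proof of Theorem \ref{thm:schedule}}

\noindent\emph{Upper bound.} Put
\[
u_n=\ell_n-2\log n,\qquad V_n=\log(1+e^{-u_n}),\qquad\pi_n=1/(1+e^{u_n}).
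\]
Then $\pi_n\le\min\{1,e^{-u_n}\}\le2\pi_n$. When $\ell_n\ge0$, the agent chooses $B$ exactly on $D_{u_n}$, so \eqref{eq:tail} gives $\alpha_n\le\min\{1-\delta,2\pi_n\}\beta_n$.

Let $Y=n^2e^{-\ell_{n+1}}$. Since $(1+1/n)^2\le1+3/n$,
\[
V_{n+1}\le\log(1+Y)+\frac3n\cdot\frac Y{1+Y}.
\]
By Jensen's inequality, $\E_A[Y/(1+Y)\mid\mathcal F_n]\le\pi_n$. Applying Lemma \ref{lem:drift}(i) with $y=2\log n$ and writing $\eta=\delta^2/40$, we get
\begin{equation}\label{eq:V}
\E_A[V_{n+1}-V_n\mid\mathcal F_n]\le\frac{3\pi_n}n-2\eta\,\pi_n\beta_n\one_{\{\ell_n\ge0\}}.
\end{equation}

Suppose $\ell_n\ge0$. Outside $D_{u_n}$ we have $e^X\ge\pi_n$, so any $\varphi$ with $\E_B\varphi=t$ has $\E_A\varphi\ge\pi_n(t-\beta_n)$. That is, $\pi_nt\le\pi_n\beta_n+h_A(t)$. Let $M=\lceil3/\eta\rceil$ and take $t=M/n$ for $n\ge M$. Then
\[
3\pi_n/n\le\eta\,\pi_n\beta_n+\eta\,h_A(M/n).
\]
On the complementary event we use $\pi_n\le1$ and $P_A(\ell_n<0)=\E_B[e^{\ell_n}\one_{\{\ell_n<0\}}]\le x_n'$. So \eqref{eq:V} gives, for $n\ge M$,
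\[
\eta\,\E_A\big[\pi_n\beta_n\one_{\{\ell_n\ge0\}}\big]\le\E_A[V_n-V_{n+1}]+\eta\,h_A(M/n)+3x_n'/n.
\]

When $\ell_n\ge0$, either $u_n>0$ and $e^{-\ell_n}\le n^{-2}$, or $\alpha_n=\alpha_0$ and $e^{-\ell_n}\le\alpha_n/\alpha_0$. Hence $x_n\le n^{-2}+C\,\E_A[\pi_n\beta_n\one_{\{\ell_n\ge0\}}]$. Now sum over $n_0\le n\le N$, where $n_0\ge M$. We have $V_{N+1}\ge0$, $\,\E_AV_{n_0}\le\log(1+n_0^2)$, and $\sum_{n=M}^Nh_A(M/n)\le M\sum_{n\le N}h_A(1/n)$. By Lemma \ref{lem:int},
\[
\sum_{n=n_0}^Nx_n\le C\log(1+n_0^2)+CH_N+\frac C{n_0}\sum_{n=n_0}^Nx_n',
\]
with $C$ independent of $n_0$. The mirror argument gives the same inequality with $x_n$ and $x_n'$ exchanged. Fix a large $n_0\ge2C$, add the two inequalities, and absorb the last terms into the left side. Since $x_n,x_n'\le2$ for $n<n_0$, \eqref{eq:loss} gives $R_N\le CH_N$.

\medskip\noindent\emph{Lower bound.} Take any assignment of weights. When $\ell_n\ge0$, only signals that favor $B$ can lead to the choice $B$, so $\alpha_n\le\beta_n\le\beta_0$. The choice $B$ then does not raise $\ell$, and the choice $A$ raises it by at most $\beta_n/(1-\beta_0)$. By the concavity of $G_A$ and \eqref{eq:price}, on $\mathcal E$ we have
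\[
G_A(\ell_{N+1})\le C\sum_{n\le N}g_A(t_n)\beta_n\le C\sum_{n\le N}(\alpha_n+t_n).
\]
Apply \eqref{eq:E} and Lemma \ref{lem:low} with $\Phi=G_A$ and $\lambda=p_0/2$. This gives
\[
\frac{p_0}2\big(G_A(\log N)-CR_N\big)\le\E_A\big[G_A(\ell_{N+1}^+)\one_{\mathcal E}\big]\le CR_N.
\]
So $G_A(\log N)\le CR_N$. The mirror bound and Lemma \ref{lem:int} finish the proof. \qed

\subsection{Proof of Theorem \ref{thm:planner}}

Truncating a route does not raise its cost, so $\Phi_A$ is nondecreasing. Appending a segment shows that, for $a,y\ge0$,
\begin{equation}\label{eq:Phi}
\Phi_A(a+y)\le\Phi_A(a)+y\,g_A(e^{-a}),\qquad\Phi_A(S_A(a))\le\Phi_A(a)+1.
\end{equation}
In particular $\Phi_A$ is $1$-Lipschitz. Also, $S_A(a)-a=-\log g_B(e^{-a})$ is nonnegative and nondecreasing.

\medskip\noindent\emph{Lower bound.} Fix a profile and a history. Consider a choice that has conditional probability $r>0$ in state $A$, and put $s=\min\{r,t_n\}$. Its probability in state $B$ is at least $h_B(r)$. So after this choice,
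\[
\ell_{n+1}^+\le-\log t_n-\log g_B(r)\le-\log s-\log g_B(s)=S_A(-\log s).
\]
By \eqref{eq:Phi}, $\Phi_A(\ell^+)$ rises by at most $1+\log(t_n/s)$. The choice therefore contributes at most $r+r\log(t_n/s)\le r+t_n$ to the expected rise.

We use this bound for the choice $B$, where $r=\alpha_n$. We also use it for the choice $A$ when $\alpha_n>1/2$, where $r<\alpha_n$. If $\alpha_n\le1/2$, then $1-\beta_n\ge h_B(1/2)$, so the choice $A$ raises $\ell$ by at most $C\beta_n$. By \eqref{eq:Phi} and \eqref{eq:price}, it raises $\Phi_A(\ell^+)$ by at most $C(\alpha_n+t_n)$.

In all cases the expected rise is at most $C(\alpha_n+t_n)$. The first claim of Lemma \ref{lem:low} gives $\E_A\Phi_A(\ell_{N+1}^+)\le CR_N$. The second, with $\lambda=1/2$, gives $\Phi_A(\log N)\le CR_N$. The mirror bound holds as well.

\medskip\noindent\emph{Upper bound.} Let $L=\log N$, and take a route to $L$ of cost at most $\Phi_A(L)+1$. Replace each jump shorter than $2$ by a walk, which at most doubles the cost, and merge adjacent walks. The number of segments is now at most $C(1+\Phi_A(L))$. We prescribe behavior as a function of $\ell_n\ge0$, and bound the contribution of each region to $\sum_{n\le N}x_n$. For $\ell_n<0$ we use the mirror construction.

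\emph{Walked segments.} Cut a walked segment $[a,a')$ into cells $[a+j,a+j+1)\cap[a,a')$, for integers $0\le j<a'-a$. In cell $j$, use the rule with $\beta_n=\beta_0e^{-a-j/2}$ and $\alpha_n=h_A(\beta_n)$. Then $\alpha_n\le g_A(\beta_0)\beta_n=(1-\delta)\beta_n$, and
\[
\alpha_n+e^{-\ell_n}\le\big[g_A(e^{-a-j/2})+e^{-j/2}/\beta_0\big]\beta_n.
\]
By Lemma \ref{lem:drift}(ii), the cell contributes at most $C$ times the term in brackets. Since $g_A$ is monotone, the sum over $j$ is at most $C[1+G_A(a')-G_A(a)]$.

\emph{Jumped segments.} Cut a jumped segment $[a,a')$ into two equal halves. In a half with left end $v$, use the rule with $\alpha_n=e^{-v}$ and $\beta_n=h_B(e^{-v})$. The choice $B$ then raises $\ell$ by $S_A(v)-v\ge a'-a\ge2$. So $\ell$ lands at least one unit above this half, and returns to it with $P_A$-probability at most $1/e$. The expected number of choices $B$ made in the half is thus at most $1/(1-1/e)$. This number is the expected sum of $\alpha_n$ over visits, and $e^{-\ell_n}\le\alpha_n$ on each visit. So the segment contributes at most $C$.

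\emph{High beliefs.} If $\ell_n\ge L$, the agent chooses $A$. These agents contribute at most $Ne^{-L}=1$.

By \eqref{eq:loss}, $R_N\le C[1+\Phi_A(L)+\Phi_B(L)]$. The constant term can be dropped, because $\Phi_A(L)\ge\min\{1,G_A(\log2)\}>0$. \qed

\subsection{Proof of Proposition \ref{prop:compare}}

(i) By monotone convergence, \eqref{eq:criterion} says that $H_N$ is bounded. By Theorem \ref{thm:schedule}, the schedule is then efficient, and it is a strategy profile. Conversely, suppose that some profile is efficient. By Theorem \ref{thm:planner} there is an integer $k$ with $\Phi_A(L)<k$ for all $L$. If $G_A$ were unbounded, then $\Gamma(a)=G_A^{-1}(G_A(a)+k)$ would be finite and increasing. A route of cost below $k$ has fewer than $k$ jumps, so it would end no later than $(S_A\circ\Gamma)^k(0)<\infty$. This is a contradiction. Hence $G_A$ is bounded, and likewise $G_B$. Lemma \ref{lem:int} gives \eqref{eq:criterion}.

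(ii) Walking a segment that can be jumped from $a$ costs at most $g_A(t)\log(1/g_B(t))$, where $t=e^{-a}$. For symmetric signals $g_A=g_B$, so this is at most $1/e$. For bounded signals it is at most $\sup|X|$. In both cases $\Phi_A\asymp G_A$, and likewise $\Phi_B\asymp G_B$. Apply Theorem \ref{thm:planner} and Lemma \ref{lem:int}.

(iii) Here $h_A(t)=1-\sqrt{1-t}\in[t/2,t]$ and $h_B(t)=t^2$. So $G_A(L)\asymp L$ and $G_B$ is bounded, which gives $H_N\asymp\log N$. Also $S_A(a)=2a$. Walking to $1$ and then doubling reaches $L$ at cost $O(\log L)$. Conversely, a route of cost $k$ walks a total distance of at most $2k$ and jumps at most $k$ times, so it ends no later than $2k\cdot2^k$. Thus $\Phi_A(L)=\Theta(\log L)$, while $\Phi_B\le G_B$ is bounded. \qed

\subsection{Proof of Proposition \ref{prop:binary}}

Here $I_N\asymp N$ and $\kappa=(1-p)/\kl(p,1-p)$, which is the stated constant. By Theorem \ref{thm:common}, it remains to prove $R_N^*\ge\kappa\log N-C$. Conditioning on the randomization, we may take an optimal profile to be pure. At each history, an agent then either \emph{reveals} his signal, by following or reversing it, or ignores it. Let $T$ be the number of revealing agents among the first $N$, and let $\ell=\ell_{N+1}$.

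In state $A$, each revealing agent errs with probability at least $1-p$ and raises the log-likelihood ratio by $\kl(p,1-p)$ on average. Their expected number of mistakes is therefore at least $(1-p)\E_AT=\kappa\E_A\ell$. The mirror bound holds in state $B$.

Given the complete history, each choice is wrong in one of the two states. So the expected mistakes of the other agents, summed over the states, are at least
\[
\E_A\big[(N-T)\min\{1,e^{-\ell}\}\big]=\E_B\big[(N-T)\min\{1,e^{\ell}\}\big].
\]
The maximal inequality gives $\E_A\ell\ge\E_A\ell^+-1$. Hence $2R_N^*$ is at least
\[
\E_A\big[\kappa\ell^++\tfrac12(N-T)e^{-\ell^+}\big]-\kappa
\]
plus its mirror image. The integrand is nonnegative. On $\{T\le N/2\}$ it is at least $\min_y\{\kappa y+Ne^{-y}/4\}=\kappa\log N+O(1)$. Finally, $\E_AT\le CR_N^*\le C\log N$, so $P_A(T>N/2)\le C\log N/N$. Each of the two terms is thus at least $\kappa\log N-C$. \qed

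\end{document}
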